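# A short proof of the viscosity characterization for partially observed control

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bandini, Cosso, Fuhrman and Pham characterize the value of a partially observed control problem as the unique viscosity solution of a Bellman equation on $L^2$. We give a short proof under the same hypotheses. It uses no filter, no backward SDE, no dynamic programming principle for the partially observed problem, no Itô formula for measures, and no prior comparison theorem. The original Hamiltonian contains an unspecified auxiliary random variable. We show that the statement is false under both literal readings, and we specify the variable so that it holds.

## 1. The theorem

### 1.1 Setting

We use the setting of [1]. Let $(\Omega^o,\mathcal F^o,\mathbb P^o)$ be atomless and $H=L^2(\Omega^o;\mathbb R^n)$. Let $V,W$ be independent Brownian motions of dimensions $m,d$, independent of $\mathcal F^o$. A control $\alpha$ takes values in a Borel space $A$ and is progressive for the filtration of $W$. For $\xi\in H$ let

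$$dX_r=b(X_r,\alpha_r)\,dr+\sigma_V(X_r,\alpha_r)\,dV_r+\sigma_W(X_r,\alpha_r)\,dW_r,\qquad X_t=\xi,\tag{1}$$

$$\mathcal R=\int_t^Tf(X_r,\alpha_r)\,dr+g(X_T),\qquad J(t,\xi,\alpha)=\mathbb E\mathcal R,\qquad v(t,\xi)=\sup_\alpha J(t,\xi,\alpha).$$

The hypotheses are:

- **(H1)** $b$ and $\sigma=(\sigma_V,\sigma_W)$ are measurable. They are Lipschitz in $x$ and bounded at $x=0$, uniformly in $a$.
- **(H2)** $f,g$ are continuous, and $|f(x,a)|+|g(x)|\le C(1+|x|^2)$.
- **(H3)** $f$ is uniformly continuous in $x$, uniformly in $a$.

Write $\Gamma[h]=\langle\Gamma h,h\rangle$, and let $\sigma_W^j$ be the columns of $\sigma_W$. The lifted Bellman equation is $\partial_tu+F_N(\xi,Du,D^2u)=0$ with $u(T,\xi)=\mathbb Eg(\xi)$, where

$$F_N(\xi,P,\Gamma)=\sup_{a\in A}\Big\{\mathbb Ef(\xi,a)+\langle P,b(\xi,a)\rangle+\tfrac12\Gamma[\sigma_V(\xi,a)N]+\tfrac12\sum_j\Gamma[\sigma_W^j(\xi,a)]\Big\}.\tag{2}$$

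Test functions are Fréchet $C^{1,2}$ on $(0,T)\times H$ and are bounded, with their derivatives, on bounded sets. The main result of [1], Theorem 5.2, states that $v$ is continuous and is the unique viscosity solution of quadratic growth.

### 1.2 The variable $N$ must be specified

In [1], $N\in L^2(\Omega^o;\mathbb R^m)$ is centered, has identity covariance and is independent of $\xi$. No such $N$ exists when $\xi$ generates $\mathcal F^o$. When it exists, $F_N$ may depend on its choice, because test functions need not be functions of the law of $\xi$. This affects the truth of the theorem. In the two examples below there is no control, and $b,\sigma_W,f$ vanish.

**Example 1: if $N$ is chosen before the test function, $v$ need not be a solution.** Identify $\mathbb R^2$ with $\mathbb C$. Let the state $(X,Y)\in\mathbb C^2$ solve $dX=dV$, $dY=2X\,dV$, and take $g(x,y)=|x^2-y|$. Then $X^2-Y$ is constant, so $v(t,\xi)=\mathbb E|\xi_1^2-\xi_2|$ for $\xi=(\xi_1,\xi_2)$.

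Given any $N$ at $\xi=0$, choose a random $\zeta$ with $|\zeta|=1$ and $\zeta N^2=|N|^2$. The test function $\varphi=\operatorname{Re}\mathbb E[\zeta(\xi_1^2-\xi_2)]$ touches $v$ from below at $\xi=0$. There $\partial_t\varphi+F_N=\mathbb E|N|^2=2>0$, so the supersolution inequality fails.

**Example 2: if $N$ may be chosen freely after the test function, uniqueness fails.** Take $n=m=1$, $\sigma_V=1$ and $g(x)=x|x|$. The function $u(t,\xi)=\mathbb Eg(\xi)$ differs from $v$. Let $u-\varphi$ have a maximum at $(t,\xi)$, where $\xi$ is independent of some Gaussian variable, as the proof in [1] assumes. Then $\partial_t\varphi=0$ and $D\varphi=g'(\xi)$.

Fix a large constant $y$. For every event $E$ of probability $\delta$ independent of $\xi$,

$$u(t,\xi+y1_E)-u(t,\xi)-\langle D\varphi,y1_E\rangle=\delta\,\mathbb E[g(\xi+y)-g(\xi)-g'(\xi)y]\ge\delta y^2/2 .$$

So $D^2\varphi[1_E]\ge\delta-o(\delta)$, and $F_N>0$ for $N=(1_E-\delta)/\sqrt{\delta(1-\delta)}$ with $\delta$ small. Minima are treated symmetrically, since $g$ is odd. Thus $u$ passes all such tests.

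The remedy is to let $N$ run through a sequence fixed in advance.

### 1.3 Statement

A *sign sequence* is a sequence $N_k:\Omega^o\to\{-1,1\}^m$ all of whose coordinates are independent fair signs. Such sequences exist, and they are asymptotically independent of every $\xi$. A *noise at $\xi$* is either a sign sequence or a constant sequence $N_k=N$ with $N$ as in [1].

Fix a noise at each $\xi$, and put

$$\mathcal B^+\varphi=\partial_t\varphi+\limsup_kF_{N_k}(\xi,D\varphi,D^2\varphi),\qquad \mathcal B^-\varphi=\partial_t\varphi+\liminf_kF_{N_k}(\xi,D\varphi,D^2\varphi).$$

Let $u^*,u_*$ be the semicontinuous envelopes of $u$, taken through times $t<T$ as in [1].

- $u$ is a *subsolution* if $u^*(T,\xi)\le\mathbb Eg(\xi)$, and $\mathcal B^+\varphi\ge0$ at every maximum point of $u^*-\varphi$ in $(0,T)\times H$, for every test function $\varphi$.
- $u$ is a *supersolution* if $u_*(T,\xi)\ge\mathbb Eg(\xi)$, and likewise $\mathcal B^-\varphi\le0$ at every minimum point of $u_*-\varphi$.

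**Theorem.** *Assume (H1)–(H3).*

*(a) For any choice of noises, every subsolution $u$ of quadratic growth satisfies $u^*\le v$ on $(0,T]\times H$. Every supersolution $u$ of quadratic growth satisfies $u_*\ge v$ there.*

*(b) The function $v$ is continuous on $[0,T]\times H$, has quadratic growth, and depends only on $t$ and the law of $\xi$. If the noises are sign sequences, $v$ is a subsolution and a supersolution, even with $\mathcal B^+$ and $\mathcal B^-$ interchanged. Hence $v$ is the unique viscosity solution of quadratic growth on $(0,T)\times H$.*

This is [1, Theorem 5.2] with the same hypotheses, test functions and competing solutions. Only the meaning of $N$ has been fixed. It relates to the literal statement as follows.

- Part (a) with constant noises is the comparison claimed in [1], for any rule $\xi\mapsto N$. The remark in Section 3 handles the points where no $N$ exists.
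- If $\xi$ is independent of a Gaussian variable, it is independent of a whole sign sequence. So whenever $F_N(\xi,D\varphi,D^2\varphi)$ does not depend on $N$, part (b) gives exactly the inequalities claimed in [1].
- If $\sigma_V=0$, the two notions of solution coincide.

### 1.4 Earlier work and what is new

The argument in [1] uses control randomization and a constrained backward SDE from [2], a flow property of the filter, a dynamic programming principle, an Itô formula for conditional laws, and the comparison theorem [3, Theorem 3.50]. Pham and Wei [4] prove the dynamic programming principle directly, but keep the last two ingredients. Cosso et al. [5] note that it had not been rigorously settled whether the lifted value function solves the lifted equation.

Later uniqueness results work directly on the Wasserstein space and do not cover (H1)–(H3). The papers [6, 7, 8] treat partial observation by doubling variables, with bounded and smoother data. Among them, [8] allows state-dependent $\sigma_W$ in dimension one. The paper [9] treats mean field control with uncontrolled common noise.

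Besides the examples and the repaired statement, the contribution here is the proof. It rests on three observations.

1. A smooth supersolution for $M$ particles sharing one control, averaged over independent copies of $\xi$, is an *exact* supersolution on $H$. No derivative estimates uniform in $M$ are needed.
2. The infimum of these supersolutions is $v$, by a short orthogonality argument. Bouchard and Tan [10] proved the underlying particle limit through relaxed controls, for uncontrolled $\sigma_W$ and initial moments of order greater than two.
3. These supersolutions need not be twice Fréchet differentiable, but Khintchine's inequality gives quadratic majorants that serve as test functions.

Several ideas are borrowed. Comparison with smooth approximations of the value is due to Lions [11], and its particle version to [5]. Lemma 1 is a duality of Fleming–Vermes type [12], proved by Krylov's shaking of the coefficients [13]. Lemma 5(ii) adapts the projection technique of Lions [14]. Maxima of finitely many linear payoffs appear in Smallwood and Sondik [15]. The last step is Ishii's Perron argument [16]. The limit along $N_k$ is in the spirit of the Lévy Laplacian.

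We use standard estimates for Lipschitz SDEs and two classical facts.

- **Khintchine's inequality.** For independent fair signs $r_k$, $\mathbb E(\sum c_kr_k)^4\le3(\sum c_k^2)^2$.
- **Stegall's principle [17].** Let $\Phi$ be real, upper semicontinuous and bounded above on a nonempty closed bounded convex subset of a Hilbert space. Then $\Phi-\ell$ attains its maximum there for some continuous linear functionals $\ell$ of arbitrarily small norm.

For functions of quadratic growth we may use local extrema and locally defined test functions: glue $\varphi$ to $\pm C(1+\|\xi\|^2)$ with a smooth cutoff. Constants below never depend on the control.

## 2. The value is an infimum of smooth supersolutions

Let $(\xi_i,V_i)$ be independent copies of $(\xi,V)$, independent of $W$. Particle $i$ solves (1) with $(\xi_i,V_i)$, and all particles share $W$ and $\alpha$. Let $\mathbf X\in\mathbb R^{nM}$ be the state of the first $M$ particles. A control is *informed* if it is progressive for the filtration generated by $\xi_1,\dots,\xi_M$ and the increments of $V_1,\dots,V_M,W$ after $t$.

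The generator of $\mathbf X$ under the action $a$ is

$$L^aw=\sum_ib_i\cdot D_iw+\frac12\sum_i\operatorname{tr}\big(\sigma_{V,i}^\top D^2_{ii}w\,\sigma_{V,i}\big)+\frac12\sum_{i,l}\operatorname{tr}\big(\sigma_{W,i}^\top D^2_{il}w\,\sigma_{W,l}\big),$$

where the index $i$ on a coefficient means evaluation at $(x_i,a)$. A bar denotes an average over particles, and a hat denotes an expectation over the copies:

$$\bar f(\mathbf x,a)=\frac1M\sum_if(x_i,a),\qquad\hat G(\xi)=\mathbb EG(\xi_1,\dots,\xi_M).$$

**Truncation.** Put $\psi_0=1+|\mathbf x|^2$ and $\psi_R=p(\psi_0)$, where $p(y)=y^2/(R+y)$. Both $yp'$ and $y^2p''$ lie between $0$ and $2p$. So (H1) gives a constant $K$, independent of $R\ge0$ and $a$, with

$$L^a\psi_R\le K\psi_R,\qquad\text{and hence}\qquad\mathbb E\psi_R(\mathbf X_r)\le e^{KT}\hat\psi_R(\xi).\tag{3}$$

By dominated convergence, $\hat\psi_R(\xi)\to0$ as $R\to\infty$.

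We have $\psi_R\ge1/(R+1)$ everywhere, and $\psi_R\ge\psi_0/2$ outside the ball $\{\psi_0\le R\}$. Thus an error that is $O(\psi_0)$ everywhere and at most $1/(R+1)$ on this ball is $O(\psi_R)$.

Let $G$ be continuous with quadratic growth. Cutting off and mollifying gives functions $f_R,G_R$ that are bounded and Lipschitz in $\mathbf x$, uniformly in $a$, and satisfy

$$|\bar f-f_R|+|G-G_R|\le C\psi_R,\qquad C\text{ independent of }R.\tag{4}$$

By (3), this replacement changes the payoff by $O(\hat\psi_R(\xi))$ in $L^1$, whatever the control.

Take $M=1$ and $G=g$. For Lipschitz rewards, the SDE estimates show that $J$ is continuous in $(t,\xi)$, uniformly in $\alpha$. Since $\hat\psi_R$ is continuous and tends to zero, this remains true for $f,g$. So $v$ is continuous, and it has quadratic growth by (3) with $R=0$. In the same way, the maps $\xi\mapsto\mathbb Ef(\xi,a)$ are equicontinuous.

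**Barriers.** A *barrier on $[0,s]$* is a smooth function $w$ on $[0,s]\times\mathbb R^{nM}$ such that $\partial_t^jD^lw$ is bounded for all $j\ge0$ and $l\ge2$, and

$$\partial_tw+L^aw+\bar f(\cdot,a)\le0\qquad\text{for all }a\in A.\tag{5}$$

**Lemma 1.** *Let $0\le t<s\le T$, and let $G$ be continuous with quadratic growth. Then*

$$\inf\big\{\hat w(t,\xi):w\text{ a barrier on }[0,s],\ w(s,\cdot)\ge G\big\}=\sup_{\alpha\text{ informed}}\mathbb E\Big[\int_t^s\bar f(\mathbf X_r,\alpha_r)\,dr+G(\mathbf X_s)\Big].$$

*Proof.* Itô's formula gives "$\ge$". By (3) and (4), adding $Ce^{(K+1)(s-r)}\psi_R$ turns a barrier for $(f_R,G_R)$ into one for $(\bar f,G)$. So it suffices to prove "$\le$" for the rewards $f_R,G_R$.

Enlarge the action to $(a,\mathbf y)$ with $|\mathbf y|\le\delta<1$, and evaluate the coefficients and $f_R$ at $(\mathbf x+\mathbf y,a)$. Let $U_\delta(r,\mathbf x)$, for $-1\le r\le s$, be the fully observed value of this problem with horizon $s-r$. It is bounded, and the SDE estimates give

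$$|U_\delta-U_0|\le C\delta,\qquad|U_0(r,\mathbf x)-U_0(r',\mathbf x')|\le C|\mathbf x-\mathbf x'|+C(1+|\mathbf x|)|r-r'|^{1/2}.$$

Expected payoffs are Lipschitz in the starting point, uniformly in the control. One can therefore play almost optimally from a random starting point, by choosing a control for each cube of a fine partition. This has two consequences. First, $\hat U_0(t,\xi)$ is at most the supremum over informed controls. Second, holding $(a,\mathbf y)$ for a time $\Delta$ and then playing almost optimally gives

$$U_\delta(r,\mathbf x-\mathbf y)\ge\mathbb E\Big[\int_0^\Delta f_R(\mathbf X^{\mathbf x,a}_\theta,a)\,d\theta+U_\delta(r+\Delta,\mathbf X^{\mathbf x,a}_\Delta-\mathbf y)\Big].\tag{6}$$

Here $\mathbf X^{\mathbf x,a}$ is the original system, started at $\mathbf x$ with constant action $a$.

Let $\zeta$ be a smooth probability density supported in $(0,\delta^2)\times\{|\mathbf y|<\delta\}$, and put

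$$w(r,\mathbf x)=\int U_\delta(r-\tau,\mathbf x-\mathbf y)\,\zeta(\tau,\mathbf y)\,d\tau\,d\mathbf y.$$

All derivatives of $w$ are bounded. Averaging (6) and letting $\Delta\downarrow0$ gives (5) with reward $f_R$. Also $|w-U_0|\le C\delta\psi_0$. Hence $w+C\delta e^{K(s-r)}\psi_0$ is a barrier that dominates $G_R$ at time $s$. Let $\delta\downarrow0$. ∎

The next lemma reduces the payoff to a function of finitely many integrals.

**Lemma 2.** *Fix $t$, the law of $\xi$, and $\varepsilon>0$. There are a measurable retraction $a\mapsto[a]$ of $A$ onto a finite subset $A_0$, a bounded measurable vector function $\kappa$ on $[t,T]\times A_0$, and a trigonometric polynomial $\Psi$ such that*

$$\mathbb E|\mathcal R-\Psi(Z)|\le\varepsilon,\qquad Z=\Big(\xi,\int_t^T\kappa_r\,dr,\int_t^T\kappa_r\otimes dW_r,\int_t^T\kappa_r\otimes dV_r\Big),\quad\kappa_r=\kappa(r,[\alpha_r]).$$

*This holds for every $\alpha$ that is progressive for a filtration in which $\xi$ is known at time $t$ and $(V,W)$ is a Brownian motion.*

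*Proof.* By truncation, assume that $f,g$ are bounded and Lipschitz. Put $c=(b,\sigma,f)$. The Arzelà–Ascoli theorem on the ball $\{\psi_0\le R\}$ gives a measurable retraction onto a finite set with

$$|c(x,a)-c(x,[a])|^2\le C\psi_R(x),\qquad C\text{ independent of }R.$$

Take a grid of $[t,T]$ with mesh $\Delta$, and let $\underline r$ be the last grid point not after $r$. Consider the Euler scheme

$$dY_r=b(Y_{\underline r},[\alpha_r])\,dr+\sigma(Y_{\underline r},[\alpha_r])\,d(V,W)_r,\qquad Y_t=\xi .$$

Gronwall's lemma and (3) give $\sup_r\mathbb E|X_r-Y_{\underline r}|^2\le C(\hat\psi_R(\xi)+\Delta)$. So for large $R$ and small $\Delta$, the payoff $\int_t^Tf(Y_{\underline r},[\alpha_r])\,dr+g(Y_T)$ is within $\varepsilon/2$ of $\mathcal R$ in $L^1$.

Let $\kappa$ list the indicators of the sets $I\times\{a\}$, where $I$ is a grid interval and $a\in A_0$. By recursion along the grid, the Euler payoff is a fixed bounded continuous function of $Z$. Such a function can be approximated locally uniformly by uniformly bounded trigonometric polynomials: cut off, periodize and apply Weierstrass's theorem. Since $\mathbb E|Z|^2\le C$, Chebyshev's inequality finishes the proof. ∎

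A *tree control* on $[t,T]$ consists of a grid $t=t_0<\dots<t_L=T$ and finite-valued variables $\iota_l$, each a function of the increments of $W$ on $[t_{l-1},t_l]$. The action on $[t_l,t_{l+1})$ is a function of $\iota_1,\dots,\iota_l$.

**Lemma 3.** *The supremum defining $v(t,\xi)$ is unchanged if it is restricted to tree controls. It is also unchanged if controls may use, in addition to the increments of $W$ after $t$, a $\sigma$-field $\mathcal U$ independent of $\xi$ and the increments of $(V,W)$ after $t$.*

*Proof.* Let $\alpha$ belong to the larger class. This class includes the original controls, with $\mathcal U=\sigma(W_r:r\le t)$. Apply Lemma 2.

As in the construction of the Itô integral, approximate $[\alpha]$ in $dr\otimes d\mathbb P$-measure by an adapted $A_0$-valued step process. Then approximate its value on each $[t_l,t_{l+1})$, in probability, by a function of finite-valued variables $\iota_0,\dots,\iota_l$. Here $\iota_0$ is $\mathcal U$-measurable, and the others are as in the definition of a tree control.

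The resulting $A_0$-valued control $\alpha'$ has $Z'$ arbitrarily close to $Z$ in $L^2$. So we can arrange $|\mathbb E\mathcal R-\mathbb E\mathcal R'|\le3\varepsilon$. Given $\iota_0$, the control $\alpha'$ is a tree control. Hence $\mathbb E\mathcal R'$ is an average of expected payoffs of tree controls. ∎

**Lemma 4.** *For $t<T$, we have $v(t,\xi)=\inf\hat w(t,\xi)$. The infimum is over all $M$ and all barriers $w$ on $[0,T]$ with $w(T,\cdot)\ge\bar g$. In particular, $v$ depends on $\xi$ only through its law.*

*Proof.* Tree controls are informed, and under a tree control each particle has expected payoff $J$. So Lemmas 1 and 3 give $v\le\hat w$.

Conversely, let $\alpha$ be informed for $M$ particles. Drive $M$ further particles with the same $\alpha$ and $W$. Write $\mathcal R_l,Z_l$ for the variables of Lemma 2 attached to particle $l$. The control does not observe the extra particles. Lemma 3, with $\mathcal U=\sigma(\xi_l,V_l:l\le M)$, therefore gives $\mathbb E\mathcal R_l\le v(t,\xi)$ for $l>M$.

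Each monomial $e^{\mathrm i\theta\cdot z}$ of $\Psi$ can be written at $Z_l$ as

$$e^{\mathrm i\theta\cdot Z_l}=\Lambda\,e^{\mathrm i\lambda\cdot\xi_l}\,\mathcal E_l,\qquad\mathcal E_l=\exp\Big(\mathrm i\int_t^T\gamma\cdot dV_l+\frac12\int_t^T|\gamma|^2dr\Big).$$

Here $\lambda$ is a constant, $\gamma$ is a bounded progressive process, and $\Lambda$ is a random variable with $|\Lambda|\le1$. All three are the same for every $l$.

The $\mathcal E_l$ are terminal values of bounded martingales starting at $1$. Their mutual brackets vanish, because the $V_l$ are independent. Hence the variables

$$D_l=e^{\mathrm i\lambda\cdot\xi_l}\mathcal E_l-\mathbb Ee^{\mathrm i\lambda\cdot\xi}$$

are orthogonal in $L^2$ and bounded uniformly in $M$ and $\alpha$. It follows that

$$\mathbb E\Big|\frac1M\sum_{l\le M}\big(e^{\mathrm i\theta\cdot Z_l}-e^{\mathrm i\theta\cdot Z_{M+l}}\big)\Big|\le\Big\|\frac1M\sum_{l\le M}(D_l-D_{M+l})\Big\|_{L^2}\le\frac{C_\varepsilon}{\sqrt M}.$$

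Summing over the monomials gives

$$\frac1M\sum_{l\le M}\mathbb E\mathcal R_l\le v(t,\xi)+2\varepsilon+\frac{C'_\varepsilon}{\sqrt M}.$$

Apply Lemma 1, let $M\to\infty$, and then let $\varepsilon\to0$. ∎

## 3. Comparison

Fix a barrier $w$ on $[0,s]$, a point $(t,\xi)\in(0,s)\times H$, and a noise at $\xi$. For $h\in H$, let $(\xi_i,h_i)$ be independent copies of $(\xi,h)$. With the derivatives of $w$ evaluated at $(t,\xi_1,\dots,\xi_M)$, define

$$q=\mathbb E\,\partial_tw,\qquad\langle P,h\rangle=\sum_i\mathbb E[D_iw\cdot h_i],\qquad\Gamma[h]=\sum_{i,l}\mathbb E[h_i^\top D^2_{il}w\,h_l].$$

For small $(\tau,h)$, Taylor's formula and the derivative bounds on $w$ give

$$\Big|\hat w(t+\tau,\xi+h)-\hat w(t,\xi)-q\tau-\langle P,h\rangle-\tfrac12\Gamma[h]\Big|\le C_0\Big(\mathbb E\big[|h|^2\wedge|h|^3\big]+|\tau|\,\|h\|+\tau^2\Big).\tag{7}$$

The term $\mathbb E[|h|^2\wedge|h|^3]$ is $o(\|h\|^2)$ along each line, but not uniformly in the direction. So $\hat w$ need not itself be a test function.

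**Lemma 5.** *(i) $q+\limsup_kF_{N_k}(\xi,P,\Gamma)\le0$.*

*(ii) For every $\varepsilon>0$ there is a test function $\varphi$ such that $\hat w-\varphi$ has a local maximum at $(t,\xi)$ and $\mathcal B^+\varphi(t,\xi)\le\varepsilon$.*

*Proof.* The set $\Sigma=\{\sigma(\xi,a):a\in A\}$ is precompact in $L^2$, by Arzelà–Ascoli and dominated convergence. For every square-integrable matrix function $\eta$ of $\xi$, we have $\|\eta N_k\|\le\sqrt m\,\|\eta\|$.

(i) For every integrable function $\beta$ of $\xi$,

$$\mathbb E[\beta N_k]\to0,\qquad\mathbb E[\beta N_kN_k^\top]\to\mathbb E[\beta]\,I.$$

For a constant noise this follows from independence. For signs it holds because $(N_k^i)_k$ and $(N_k^iN_k^j)_k$, $i\ne j$, are uniformly bounded orthonormal sequences.

Put $h=\sigma_V(\xi,a)N_k$ in $\Gamma[h]$, and integrate first over the $i$-th copy. By dominated convergence, the terms with $i\ne l$ tend to $0$, and the term with $i=l$ tends to $\mathbb E\operatorname{tr}(\sigma_{V,i}^\top D_{ii}^2w\,\sigma_{V,i})$. So the expression in braces in (2) tends to $\mathbb E[\bar f+L^aw]$, which is at most $-q$ by (5). The convergence is uniform in $a$, because $\Sigma$ is precompact.

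(ii) Let $\mathcal D$ be the bounded set of all directions $\sigma_V(\xi,a)N_k$ and $\sigma_W^j(\xi,a)$. We first find vectors $e_1,e_2,\dots$ with two properties: every element of $\mathcal D$ is within $\varepsilon$ of some $e_j$, and $Sc=\sum c_je_j$ is a bounded operator from $\ell^2$ into $L^4$.

For a constant noise, $\mathcal D$ is precompact, and we take a finite net of bounded random vectors. For signs, take a sufficiently fine finite net of bounded random matrices $(\eta_V,\eta_W)$ for $\Sigma$. Let the $e_j$ list all the vectors $\eta_VN_k$ and all the columns of the $\eta_W$. Khintchine's inequality bounds $S$.

Now define the bounded quadratic form

$$Q[h]=\min_{c\in\ell^2}\big(\|h-Sc\|^2+\varepsilon^2|c|^2\big).$$

Taking for $c$ a basis vector shows that $Q\le2\varepsilon^2$ on $\mathcal D$. The minimizer $c=(S^*S+\varepsilon^2)^{-1}S^*h$ is a bounded linear function of $h$. Pointwise, either $|h|\le2|h-Sc|$ or $|h|\le2|Sc|$. Therefore

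$$\mathbb E\big[|h|^2\wedge|h|^3\big]\le4\|h-Sc\|^2+8\,\mathbb E|Sc|^3\le4Q[h]+O(\|h\|^3).$$

Near $(0,0)$, the right side of (7) is thus at most

$$C_0\big(4Q[h]+2\varepsilon\|h\|^2+(1+1/\varepsilon)\tau^2\big).$$

Let $\varphi$ be this quadratic plus the Taylor polynomial in (7). It touches $\hat w$ from above at $(t,\xi)$. By (i), $\mathcal B^+\varphi(t,\xi)\le C(\varepsilon+\varepsilon^2)$ with $C$ independent of $\varepsilon$, which suffices. ∎

Directly from (2), uniformly over all noises,

$$|F_{N_k}(\xi,P+P',\Gamma+\Gamma')-F_{N_k}(\xi,P,\Gamma)|\le C(1+\|\xi\|)\|P'\|+C(1+\|\xi\|^2)\|\Gamma'\|.\tag{8}$$

**Lemma 6.** *Let $u$ be upper semicontinuous on $(0,s]\times H$, have quadratic growth, and satisfy the subsolution inequality on $(0,s)\times H$. If $w$ is a barrier on $[0,s]$ and $u(s,\cdot)\le\hat w(s,\cdot)$, then $u\le\hat w$.*

*Proof.* Let $\chi=e^{K'(s-t)}(1+\|\xi\|^2)^2+1/t$. By (8), for $K'$ large enough,

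$$\mathcal B^+(\varphi+\delta\chi)\le\mathcal B^+\varphi-\delta/T^2\qquad\text{for all }\varphi\text{ and all }\delta>0 .$$

Suppose that $u>\hat w$ somewhere. Then $\Phi=u-\hat w-\delta\chi$ is positive at some point, for some $\delta>0$. For $t_0$ small and $\rho$ large, the cylinder $[t_0,s]\times\{\|\xi\|\le\rho\}$ contains that point, and $\Phi\le0$ on its boundary.

By Stegall's principle, there are arbitrarily small $\ell$ for which $\Phi-\ell$ attains its maximum over the cylinder, necessarily at an interior point. Take $\varphi$ from Lemma 5(ii) at that point. Then $u-(\varphi+\delta\chi+\ell)$ has a local maximum there, so

$$0\le\mathcal B^+(\varphi+\delta\chi+\ell)\le\varepsilon-\delta/T^2+C(1+\rho)\|\ell\|.$$

This is impossible for small $\ell$ and $\varepsilon$. ∎

**Proof of Theorem (a).** For a subsolution, Lemmas 6 and 4 give $u^*\le v$.

Let $u$ be a supersolution. By Lemma 3, it suffices to prove $u_*(t,\xi)\ge J(t,\xi,\alpha)$ for every tree control $\alpha$. We use induction on the number of steps, simultaneously for all $t>0$ and $\xi$. With no steps, this is the terminal condition.

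Let $\alpha$ equal $a$ on its first interval $[t,s)$ and then follow $\alpha^\iota$. Here $\iota\in\{1,\dots,p\}$ is a function of the increments of $W$ on $[t,s]$, and $\alpha^1,\dots,\alpha^p$ are shorter tree controls on $[s,T]$. The functions $j_l(x)=J(s,x,\alpha^l)$ are continuous with quadratic growth. Independence of increments and the induction hypothesis give

$$J(t,\xi,\alpha)=\mathbb E\Big[\int_t^sf(X_r,a)\,dr+j_\iota(X_s)\Big],\qquad u_*(s,\eta)\ge\max_l\mathbb Ej_l(\eta)\quad(\eta\in H).$$

Let $j_l^R$ be $j_l$ truncated at $\pm R$, and let $\theta_R=\sum_l|j_l-j_l^R|$. On $\mathbb R^{nM}$ put

$$G=\max_l\overline{j_l^R}-\overline{\theta_R}-\frac{pR}{\sqrt M}.$$

Under independent sampling, each average $\overline{j_l^R}$ has standard deviation at most $R/\sqrt M$. Hence $\hat G(\eta)\le\max_l\mathbb Ej_l(\eta)\le u_*(s,\eta)$ for all $\eta$.

The function $-u_*$ satisfies the subsolution inequality for the problem with the single action $a$ and running reward $-f$. Apply Lemmas 6 and 1 to that problem, with terminal function $-G$. This gives

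$$u_*(t,\xi)\ge\mathbb E\Big[\int_t^s\bar f(\mathbf X_r,a)\,dr+G(\mathbf X_s)\Big]\ge\mathbb E\Big[\int_t^sf(X_r,a)\,dr+j^R_\iota(X_s)-\theta_R(X_s)\Big]-\frac{pR}{\sqrt M}.$$

The second inequality takes $l=\iota$ in the maximum and uses that each particle, jointly with $\iota$, has the law of $(X,\iota)$. Let $M\to\infty$ and then $R\to\infty$ to get $u_*(t,\xi)\ge J(t,\xi,\alpha)$. ∎

**Remark (points where no $N$ exists).** Suppose that $u$, and hence its envelopes, depend on $\xi$ only through its law, as in [1, Definition 5.1]. Then (a) needs the viscosity inequalities only at points $\xi$ that are independent of a Gaussian vector.

To see this, take an atomless $\mathcal F'\subset\mathcal F^o$ independent of a standard Gaussian vector, and let $H'=L^2(\mathcal F';\mathbb R^n)$. In Lemma 6, apply Stegall's principle in $\mathbb R\times H'$. For $P\in H'$ and $\xi\in H$, there is $\xi'\in H'$ with the law of $\xi$ and with $\langle P,\xi'-\xi\rangle$ arbitrarily small: approximate $P$ by a step function and copy the conditional law of $\xi$ on each step. So the maximum found over $H'$ is also a maximum over $H$.

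## 4. Existence

**Proof of Theorem (b).** Section 2 gave continuity, growth and law invariance, and clearly $v(T,\xi)=\mathbb Eg(\xi)$. It remains to check the two inequalities at a point $z_0=(t_0,\xi_0)\in(0,T)\times H$.

These inequalities involve only the sign sequence attached to $\xi_0$, so we may use that same sequence at every point. The functions $F_{N_k}$ are then equicontinuous, by (H1), (8), the identity $|N_k|=\sqrt m$, and the equicontinuity of $\xi\mapsto\mathbb Ef(\xi,a)$. Hence $\mathcal B^\pm\varphi$ are continuous for every test function $\varphi$.

Below, $O\subset(0,T)\times H$ is a closed ball with center $z_0$ and small radius $\rho$.

*Supersolution.* Let $v-\varphi$ have a minimum at $z_0$. After adding a constant to $\varphi$ and subtracting $|z-z_0|^4$, we have $v-\varphi\ge|z-z_0|^4$ on $O$, with equality at $z_0$.

By Lemma 4, choose a barrier with $\hat w\ge v$ and $\hat w(z_0)\le v(z_0)+\varepsilon$. By Stegall's principle, $\hat w-\varphi-\ell$ attains its minimum over $O$ at some point $z$, where $\ell=(\ell_0,\ell_1)\in\mathbb R\times H$ has norm at most $\varepsilon$. Then

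$$|z-z_0|^4\le(\hat w-\varphi)(z)\le\varepsilon(1+\rho),$$

so $z$ is interior for small $\varepsilon$. Restricting (7) to lines through $z$ gives

$$q=\partial_t\varphi(z)+\ell_0,\qquad P=D\varphi(z)+\ell_1,\qquad\Gamma\ge D^2\varphi(z).$$

Since $F_N$ is nondecreasing in $\Gamma$, Lemma 5(i) and (8) give $\mathcal B^+\varphi(z)\le C\varepsilon$. Letting $\varepsilon\to0$ yields $\mathcal B^+\varphi(z_0)\le0$. The same argument applies at every point, so $v$ is a supersolution for this sign sequence.

*Subsolution.* Let $v-\varphi$ have a maximum at $z_0$, and suppose that $\mathcal B^-\varphi(z_0)<0$. We may assume that $\varphi(z_0)=v(z_0)$, and that $\varphi\ge v+|z-z_0|^4$ and $\mathcal B^-\varphi<0$ on $O$. Define

$$\tilde v=\min(v,\varphi-\rho^4/2)\ \text{ on }O,\qquad\tilde v=v\ \text{ elsewhere}.$$

This function equals $v$ near the boundary of $O$. So it is continuous, has quadratic growth, and has the same terminal values as $v$.

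A test function that touches $\tilde v$ from below touches either $v$ or, inside $O$, the function $\varphi-\rho^4/2$. In the first case the supersolution inequality holds by the previous step. In the second it holds by monotonicity in $\Gamma$, since $\mathcal B^-\varphi<0$.

Thus $\tilde v$ is a supersolution with $\tilde v(z_0)<v(z_0)$, which contradicts (a). Hence $\mathcal B^-\varphi(z_0)\ge0$. Uniqueness follows from (a). ∎
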